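# Hazard-Free Complexity Far Beyond the Monotone Barrier

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove three results on the hazard-free complexity of Boolean functions.

The first is an explicit exponential separation from the hazard-derivative method. We give a bilinear form over $\mathbb F_2$ in $n$ variables that requires hazard-free formulas of size $2^{\Omega(n)}$, although each of its hazard-derivatives has a monotone formula of size $O(n)$. Another such form requires hazard-free circuits of size $2^{n^{\Omega(1)}}$. The largest gap previously known for an explicit function was roughly quadratic.

The second determines the exponent for typical bilinear forms. For a random $r\times m$ matrix $M$ with $r\ll m\le 2^{o(\sqrt r)}$, the hazard-free formula size of $x^{\mathsf T}My$ is $2^{(1+o(1))r}$.

The third proves the size version of the hazard-free KRW conjecture of London Arazi and Shpilka for every outer function and an explicit family of exponentially hard inner functions. The loss in the exponent is of lower order, which is new also in the monotone setting.

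## 1 Introduction

A De Morgan circuit can be evaluated on inputs from $\{0,\mathsf u,1\}$, where $\mathsf u$ models an unstable signal. We order $0<\mathsf u<1$, read AND and OR as minimum and maximum, and put $\neg\mathsf u=\mathsf u$. The *resolutions* of a ternary string are the Boolean strings obtained by replacing each $\mathsf u$ with a bit. The string is an *implicant* of $f$ if $f=1$ on all its resolutions, and an *implicate* if $f=0$ on all of them. A circuit for $f$ is *hazard-free* if it outputs $1$ on every implicant and $0$ on every implicate.

Huffman [Huf57] showed that such circuits always exist. The first superpolynomial lower bounds are due to Ikenmeyer et al. [IKL+19], who introduced the following tool.

**Definition 1.1 (Hazard-derivative).** For $w,z\in\{0,1\}^n$, let $\mathrm df(w;z)=1$ if and only if $f$ is not constant on $\{w+v: v\le z\}$, with addition modulo 2.

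For fixed $w$ this is a monotone function of $z$, and its monotone complexity is a lower bound on the hazard-free complexity of $f$ [IKL+19]. We write $\mathsf{size}_F$ and $\mathsf{size}_C$ for formula and circuit size, with superscript $\mathsf u$ for hazard-free and $+$ for monotone computation.

### 1.1 The monotone gap

Ikenmeyer, Komarath and Saurabh [IKS23] called the limit of this method the *monotone barrier*. They crossed it by a polynomial factor, for the multiplexer. Following Jukna [Juk21], London Arazi and Shpilka [LS25] measure the barrier by the *monotone gap*
$$\mathsf{size}^{\mathsf u}_F(f)\big/\max_w \mathsf{size}^+_F(\mathrm df(w;\cdot)).$$
They show that it is $n^{2-o(1)}$ for Andreev's function and exponential for a random function. The latter bound rests on counting, and a random function is hard even when hazards are allowed. So it remained possible that, for easy functions, derivatives determine hazard-free complexity up to a polynomial.

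**Question 1.2.** Does some explicit function have a superpolynomial monotone gap, for formulas or for circuits?

### 1.2 The hazard-free KRW conjecture

The block composition of $f$ and $g$ is $(f\diamond g)(P_1,\dots,P_n)=f(g(P_1),\dots,g(P_n))$. Its hazard-free formula size is at most the product of those of $f$ and $g$. In analogy with Karchmer, Raz and Wigderson [KRW95], London Arazi and Shpilka propose the converse.

**Conjecture 1.3 (Hazard-free strong KRW conjecture [LS25]).** For non-constant $f$ and $g$,
$$\mathsf{size}^{\mathsf u}_F(f\diamond g)\approx\mathsf{size}^{\mathsf u}_F(f)\cdot\mathsf{size}^{\mathsf u}_F(g).$$

They prove a depth lower bound for monotone $f$, in terms of rank bounds for the two functions.

Two lines of work handle arbitrary outer functions. For ordinary formulas, Håstad [Hås98] treats the inner function parity, and Filmus, Meir and Tal [FMT21] extend this to other inner functions of at most quadratic complexity. For monotone formulas, de Rezende et al. [dRMN+20] treat a broad class of hard inner functions. They recover $\log \mathsf{size}^+_F(g)$ only up to a constant or polylogarithmic factor.

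**Question 1.4.** Does Conjecture 1.3 hold for every $f$ and some inner functions of superpolynomial complexity, without losing a constant factor in the exponent?

### 1.3 Our results

**An exponential monotone gap.** We answer Question 1.2 with polynomials of degree two. For $M\in\mathbb F_2^{r\times m}$ let $f_M(x,y)=x^{\mathsf T}My$.

**Theorem 1.5 (Explicit exponential gap).** There are explicit families $f_n,f_n'$ of bilinear forms over $\mathbb F_2$, with $n$ variables and $O(n)$ monomials, whose hazard-derivatives all have monotone formulas of size $O(n)$, and which satisfy
$$\mathsf{size}^{\mathsf u}_F(f_n)=2^{\Omega(n)},\qquad \mathsf{size}^{\mathsf u}_C(f'_n)=2^{n^{\Omega(1)}}.$$

Both families have ordinary formulas of size $O(n^2)$. The formula bound is optimal up to the constant in the exponent. The degree is optimal too, since every formula for a parity is hazard-free.

**Typical bilinear forms.** The phenomenon is generic, and for rectangular matrices we find the exact exponent.

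**Theorem 1.6 (Typical bilinear forms).** Let $M\in\mathbb F_2^{r\times m}$ be uniformly random, with $r\to\infty$. If $m/r\to\infty$ and $\log m=o(\sqrt r)$, then with high probability
$$\mathsf{size}^{\mathsf u}_F(f_M)=2^{(1+o(1))r}.$$
If $m=r$, then with high probability $\mathsf{size}^{\mathsf u}_F(f_M)=2^{\Theta(r)}$.

**Composition with an arbitrary outer function.** For $k\ge1$ and a power of two $q\ge 2k$, Section 5.1 defines an explicit monotone function $g_{k,q}$ of $2kq$ variables. It answers Question 1.4.

**Theorem 1.7 (Composition theorem).** Let $f$ be any non-constant function of $n$ variables. Let $q\ge(32nk\log q)^{10}$ and $g=g_{k,q}$. Then $\log\mathsf{size}^{\mathsf u}_F(g)=k\log q\pm O(k+\log q)$, and
$$\mathsf{size}^{\mathsf u}_F(f\diamond g)\ \ge\ \frac{\mathsf{size}^{\mathsf u}_F(f)\cdot\mathsf{size}^{\mathsf u}_F(g)}{2^{O(k+\log q)}}.$$

The loss is $\mathsf{size}^{\mathsf u}_F(g)^{o(1)}$ whenever $k\to\infty$. For example, take $k=\lceil n/\log n\rceil$ and $q=n^{O(1)}$. Then $g$ has polynomially many variables and complexity $2^{\Theta(n)}$, and the loss is $2^{O(n/\log n)}$.

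For monotone $f$, hazard-free and monotone sizes coincide [IKL+19, IKS23]. So we also get a monotone composition theorem with leading constant $1$. To our knowledge it is the first such theorem for all outer functions and a superpolynomially hard inner function. Our class of inner functions is narrower than that of [dRMN+20].

**Techniques and their origins.** The hazard-derivative quantifies existentially over all variables. We quantify existentially over some and universally over the rest. This turns a bilinear form into a monotone span program in the sense of [KW93]. The circuit bound then follows from [GKRS19].

Strongly exponential monotone formula bounds were first proved by Pitassi and Robere [PR17]. We need exact exponents and robustness, so we give a direct argument. It is Khrapchenko's method in the spectral form of [LLS06], with negative weights as in [HLŠ07]. The weights are a truncated Fourier expansion, in the spirit of [She11, PR17].

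Theorem 1.7 follows from a switching lemma and a shrinkage argument. Separating revealed from unrevealed rows goes back to [EIRS01, dRMN+20]. Lemma 5.2 is a variant of the density-restoring partitions of [GPW17], and Lemma 5.4 is the monotone case of a decomposition from [IMZ19, Tal14].

### 1.4 Organization of the paper

Section 2 collects basic facts. Section 3 introduces two-sided derivatives and proves the circuit bound. Section 4 proves the formula bounds of Theorems 1.5 and 1.6, and Section 5 proves Theorem 1.7. Section 6 lists the questions that we do not settle.

## 2 Preliminaries

Logarithms are binary. The size of a formula is its number of non-constant leaves. The size of a circuit is its number of AND and OR gates. Negating inputs or the output does not change hazard-free complexity, and fixing inputs does not increase it.

### 2.1 The monotone form of a circuit

De Morgan's laws hold in ternary logic, so negations can be pushed to the inputs. This preserves the size of a formula and at most doubles that of a circuit. The result is a monotone circuit $G$ in the $2n$ literals, which we call the *monotone form*.

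Index by $(i,c)$ the literal asserting that variable $i$ equals $c$. For a ternary string $p$, define assignments to the literals by
$$p^-_{(i,c)}=[p_i=c],\qquad p^+_{(i,c)}=[p_i\ne 1-c].$$

**Lemma 2.1 (Hazard-freeness in monotone form).** A circuit with monotone form $G$ is a hazard-free circuit for $f$ if and only if $G(p^-)=1$ for every implicant $p$ and $G(p^+)=0$ for every implicate $p$.

*Proof.* The maps $t\mapsto[t=1]$ and $t\mapsto[t\neq0]$ commute with minimum and maximum. So the circuit outputs $1$ on $p$ exactly when $G(p^-)=1$, and outputs $0$ exactly when $G(p^+)=0$. ∎

### 2.2 Karchmer–Wigderson games

**Fact 2.2 ([KW90]).** Suppose that a monotone formula of size $s$ accepts every input in $\mathcal A$ and rejects every input in $\mathcal B$. Then $\mathcal A\times\mathcal B$ has a partition into at most $s$ rectangles, each with a variable that is $1$ in all its rows and $0$ in all its columns.

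**Fact 2.3 ([IKS23]).** Give Alice an implicant of $f$ and Bob an implicate. A *conflict* is a coordinate where their inputs are stable and different. The deterministic communication complexity of finding a conflict equals the hazard-free formula depth of $f$.

### 2.3 Kernels

Let $X,Y$ be independent random variables with finite ranges. A *kernel* is a real function $\psi(X,Y)$. Its operator norm is
$$\|\psi\|=\max\{\mathbb E[\phi(X)\psi(X,Y)\theta(Y)]:\ \mathbb E\phi^2=\mathbb E\theta^2=1\}.$$
This norm is multiplicative for products of kernels on independent pairs. It does not increase when $\psi$ is multiplied by the indicator of a rectangle.

**Lemma 2.4 (Khrapchenko's bound with signs).** If $\mathcal A\times\mathcal B$ is partitioned into at most $s$ rectangles $R$, each with $\|\psi 1_R\|\le\kappa$, then
$$\mathbb E[\psi 1_{\mathcal A\times\mathcal B}]\le\kappa\sqrt{s\Pr[\mathcal A\times\mathcal B]}.$$

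*Proof.* Each rectangle contributes at most $\kappa\sqrt{\Pr[R]}$. Sum and apply Cauchy–Schwarz. ∎

## 3 Two-sided derivatives

We first check that ordinary derivatives say almost nothing about quadratic polynomials.

**Lemma 3.1 (Derivatives of quadratic polynomials).** Let $f$ be a quadratic polynomial over $\mathbb F_2$ in $n$ variables, and let $E$ be its set of degree-two monomials. For every $w$ there is $I\subseteq[n]$ with
$$\mathrm df(w;z)=\bigvee_{i\in I}z_i\ \vee\bigvee_{\{i,j\}\in E}(z_i\wedge z_j).$$
In particular, every hazard-derivative has a monotone formula of size at most $n+2|E|$.

*Proof.* For some $I$ we have $f(w+v)=f(w)+\sum_{i\in I}v_i+\sum_{\{i,j\}\in E}v_iv_j$. This multilinear polynomial is constant on $\{v\le z\}$ exactly when none of its non-constant monomials is supported inside $z$. ∎

The next proposition treats two groups of variables differently. With no $x$-variables it is Jukna's proof [Juk21] of the derivative bound.

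**Proposition 3.2 (Two-sided derivative).** Let $G$ be the monotone form of a hazard-free circuit for $f(x,y)$. Obtain $H(z)$ from $G$ by setting both literals of every $x_i$ to $0$, every $\neg y_j$ to $1$, and every $y_j$ to $z_j$. Then:

1. $H(z)=1$ if there is $y\le z$ such that $f(x,y)=1$ for all $x$.
2. $H(z)=0$ if there is $x$ such that $f(x,y)=0$ for all $y\le z$.

*Proof.* In the first case $p=(\mathsf u\cdots\mathsf u,y)$ is an implicant, and the substituted input is at least $p^-$. In the second case let $p$ equal $x$ on the first group. On the second group let it be $\mathsf u$ where $z_j=1$ and $0$ elsewhere. This is an implicate, and the substituted input is at most $p^+$. Apply Lemma 2.1 and monotonicity. ∎

For bilinear forms, linear duality makes the two cases exhaustive.

**Definition 3.3 (Span function).** Let $M$ have columns $h_1,\dots,h_m\in\mathbb F_2^r$, and let $\sigma\ne0$ lie in their span. Put $\mathrm{Span}_{M,\sigma}(z)=1$ if and only if $\sigma$ lies in the span of $\{h_j:z_j=1\}$.

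Thus $\mathrm{Span}_{M,\sigma}(z)=0$ exactly when some $\lambda\in\mathbb F_2^r$ has $\lambda\cdot\sigma=1$ and $\lambda\cdot h_j=0$ whenever $z_j=1$.

**Corollary 3.4 (Bilinear forms contain span functions).** We have
$$\mathsf{size}^+_F(\mathrm{Span}_{M,\sigma})\le\mathsf{size}^{\mathsf u}_F(f_M),\qquad \mathsf{size}^+_C(\mathrm{Span}_{M,\sigma})\le2\,\mathsf{size}^{\mathsf u}_C(f_M).$$

*Proof.* Write $\sigma=My_0$. The function $f(x,y)=1+x^{\mathsf T}(My+\sigma)$ equals $1+f_M(x,y+y_0)$, so it has the same hazard-free complexity as $f_M$. If $\mathrm{Span}_{M,\sigma}(z)=1$, a solution $y\le z$ of $My=\sigma$ gives case 1 of Proposition 3.2. Otherwise $x=\lambda$ gives case 2. ∎

*Proof of Theorem 1.5 for circuits.* The function $3\text{XOR-SAT}_N$ has one input bit for each equation $v_a+v_b+v_c=\epsilon$ in $N$ unknowns over $\mathbb F_2$. It accepts when the selected equations are inconsistent. Göös, Kamath, Robere and Sokolov [GKRS19] prove that it requires monotone circuits of size $2^{N^{\Omega(1)}}$.

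This function is $\mathrm{Span}_{M,\sigma}$ for the columns $(e_a+e_b+e_c,\epsilon)$ and $\sigma=(0,\dots,0,1)$. The form $f'_n=f_M$ has $n=\Theta(N^3)$ variables and $O(n)$ monomials. Apply Corollary 3.4 and Lemma 3.1. ∎

## 4 A spectral bound for span functions

Fix disjoint nonempty *blocks* $B_1,\dots,B_{2k}\subseteq[m]$. For $a\in B_1\times\dots\times B_{2k}$ and $S\subseteq[2k]$, write $h_S=\sum_{i\in S}h_{a_i}$.

Let $\sigma\neq0$, and let $a$ follow any distribution under which $h_{[2k]}=\sigma$ always. Independently, let $\lambda$ be uniform subject to $\lambda\cdot\sigma=1$. Put
$$X(a)=\{a_1,\dots,a_{2k}\},\qquad Y(\lambda)=\{j:\lambda\cdot h_j=1\}.$$
The span function accepts the indicator of $X(a)$ and rejects the indicator of the complement of $Y(\lambda)$. Define the kernels
$$D_j=[j\in X(a)\cap Y(\lambda)],\qquad E_S=(-1)^{\lambda\cdot h_S},\qquad \psi=\sum_{|S|\le k}E_S.$$
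The sum of all the $E_S$ is a multiple of the indicator that $X(a)$ and $Y(\lambda)$ are disjoint, an event that never occurs. The truncation $\psi$ behaves as if it did occur.

**Lemma 4.1 (The truncated kernel).**

1. $\|E_S\|^2\le2\max_v\Pr[h_S=v]$.
2. $\|\psi D_j\|\le4^{k-1}\max_{|S|=k}\|E_S\|$ for every $j$.
3. $\mathbb E\psi\ge1-\sum_{|S|\le k}\Pr[h_S=\sigma]$.

*Proof.* (1) Let $\phi(a)$ and $\theta(\lambda)$ have unit norm. Put $\phi_v=\mathbb E[\phi 1_{h_S=v}]$ and $\theta_v=\mathbb E[\theta\,(-1)^{\lambda\cdot v}]$. Then $\mathbb E[\phi E_S\theta]=\sum_v\phi_v\theta_v$. By Cauchy–Schwarz, $\phi_v^2\le\Pr[h_S=v]\,\mathbb E[\phi^21_{h_S=v}]$, so $\sum_v\phi_v^2\le\max_v\Pr[h_S=v]$. Since $\lambda$ is uniform on half of $\mathbb F_2^r$, Parseval gives $\sum_v\theta_v^2=2$.

(2) If $j$ lies in no block then $D_j=0$, so let $j\in B_i$. Where $D_j=1$ we have $a_i=j$ and $\lambda\cdot h_j=1$. Hence $E_{S\cup\{i\}}=-E_S$ for all $S\not\ni i$, and after cancellation
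$$\psi D_j=\sum_{|S|=k,\ i\notin S}E_SD_j .$$
There are $\binom{2k-1}{k}\le4^{k-1}$ terms, and $D_j$ is the indicator of a rectangle.

(3) The mean of $(-1)^{\lambda\cdot v}$ is $1$ for $v=0$, is $-1$ for $v=\sigma$, and is $0$ otherwise. The empty set contributes $1$. ∎

**Proposition 4.2 (Lower bound from spread sums).** Choose the $a_i\in B_i$ uniformly and independently. Suppose that $\Pr[h_S=v]\le\beta$ for all $v$ and all $S$ of size $k$, where $\beta\le4^{-k}/8$. Then
$$\mathsf{size}^{\mathsf u}_F(f_M)\ge16^{-k}\,2^{-r}\beta^{-2}.$$

*Proof.* By independence, the hypothesis also holds for $|S|>k$. Write $h=h_{[2k]}$. For each value $\sigma$ of $h$, let
$$\varepsilon(\sigma)=\sum_{|S|\le k}\Pr[h_S=\sigma\mid h=\sigma].$$
The event $h_S=h$ says that the complementary sum vanishes, so it has probability at most $\beta$. Thus $\mathbb E\,\varepsilon(h)\le4^k\beta\le1/8$, and $\Pr[\varepsilon(h)\ge1/2]\le1/4$. The values of $h$ with probability below $2^{-r-1}$ have total probability below $1/2$. So some $\sigma$ satisfies
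$$\varepsilon(\sigma)<1/2,\qquad\Pr[h=\sigma]\ge2^{-r-1}.$$
It is nonzero, because the empty set contributes $1$ to $\varepsilon(0)$.

Condition $a$ on $h=\sigma$. For $|S|=k$, the sum over $S$ and the sum over its complement are independent before conditioning. Hence $\Pr[h_S=v\mid h=\sigma]\le\beta^22^{r+1}$. Lemma 4.1 gives
$$\mathbb E\psi\ge\tfrac12,\qquad\|\psi D_j\|\le\tfrac12\,4^k\beta\,2^{r/2}.$$
By Fact 2.2, a monotone formula of size $s$ for $\mathrm{Span}_{M,\sigma}$ partitions the pairs $(a,\lambda)$ into at most $s$ rectangles, each inside the support of some $D_j$. Lemma 2.4 yields $1\le4^k\beta2^{r/2}\sqrt s$. Apply Corollary 3.4. ∎

### 4.1 An explicit bilinear form

*Proof of Theorem 1.5 for formulas.* Take an explicit family of graphs of constant degree $d$ whose second largest adjacency eigenvalue is at most $d/10$, such as suitable graphs from [LPS88]. Let the graph have $N$ vertices and put $\ell=10d$.

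Give each vertex $v$ a vector of variables $x_v\in\mathbb F_2^\ell$. Give each edge $e$ and each $c\in\mathbb F_2^\ell$ a variable $y_{e,c}$. Define
$$f_n(x,y)=\sum_{e=\{v,w\}}\ \sum_{c\in\mathbb F_2^\ell}y_{e,c}\,\langle c,\,x_v+x_w\rangle .$$
This form has $n=\Theta(N)$ variables and $O(N)$ monomials, so Lemma 3.1 bounds its derivatives.

Its matrix has $r=\ell N$ rows. Let $k=\lfloor dN/4\rfloor$, choose $2k$ edges, and let the columns of each chosen edge form a block. Consider a set $S$ of $k$ of these edges. Let $s_1,s_2,\dots$ be the sizes of the connected components they define on all $N$ vertices, and let $\rho=\sum_i(s_i-1)$. The incidence matrix of $S$ has rank $\rho$, so $h_S$ is uniform on a subspace of dimension $\ell\rho$.

By the expander mixing lemma, $s$ vertices span at most $\frac12(ds^2/N+ds/10)$ edges. Also $\sum_i s_i^2\le\rho^2+2N$. Therefore
$$\frac{dN}2-2\le2k\le\frac{d(\rho^2+2N)}N+\frac{dN}{10}.$$
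This gives $\rho^2\ge0.4N^2-O(N)$, so $\rho\ge0.6N$ for large $N$. Proposition 4.2 applies with $\beta=2^{-0.6\ell N}$ and gives
$$\mathsf{size}^{\mathsf u}_F(f_n)\ge2^{-dN-\ell N+1.2\ell N}=2^{dN}.\qquad∎$$

### 4.2 Typical bilinear forms

*Proof of Theorem 1.6.*

**Lower bound.** Let $q=\lfloor m/(2r)\rfloor$ and assume $q\ge2^{32}$. Put $k=\lceil4r/\log q\rceil\le r/8+1$, and choose $2k$ blocks of $q$ columns each. For $\lambda\neq0$ let
$$b_i(\lambda)=\frac1q\sum_{j\in B_i}(-1)^{\lambda\cdot h_j}.$$
Over the choice of $M$, these are independent for different $i$, and $\mathbb E|b_i(\lambda)|\le q^{-1/2}$. Hence
$$\mathbb E\sum_{|S|=k}\ \sum_{\lambda\ne0}\ \prod_{i\in S}|b_i(\lambda)|\le4^k2^rq^{-k/2}\le4^k2^{-r}=o(1).$$
With high probability the double sum is at most $1$. Fourier inversion then gives $\Pr[h_S=v]\le2^{1-r}$ for all $v$ and all $S$ of size $k$. By Proposition 4.2,
$$\mathsf{size}^{\mathsf u}_F(f_M)\ge2^{r-4k-2}\ge2^{r(1-16/\log q)-6}.$$
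This is $2^{(1-o(1))r}$ when $m/r\to\infty$. For a square matrix, set all but $\lfloor2^{-33}m\rfloor$ of the $x$-variables to $0$ and apply the same bound.

**Upper bound.** Let $r\le m$ and $t=\lceil3\log m\rceil$. The probability that $M$ has an all-zero $t\times t$ submatrix is at most $m^{2t}2^{-t^2}=o(1)$. Assume that it has none. By Lemma 3.1, every implicant or implicate then has fewer than $t$ unstable bits in $x$, or fewer than $t$ in $y$.

We solve the game of Fact 2.3. Suppose that a known linear form is constantly $1$ on one player's subcube and constantly $0$ on the other's. Then both inputs are stable on its support, and binary search finds a conflict with $O(\log m)$ bits. The players first announce which of two cases holds.

- *Some player has fewer than $t$ unstable bits in $x$.* That player sends the whole $x$-part, using $r+O(t\log m)$ bits. The other player names a conflict in $x$, or specifies a common resolution $x^*$ with at most $t$ bits. In the latter event they search using the form $y\mapsto x^{*\mathsf T}My$.
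- *Both have fewer than $t$ unstable bits in $y$.* They exchange these positions and their values there, and resolve them in a common way. They now hold Boolean vectors $y,y'$ that differ only at conflicts. Alice sends $My$. If $My\ne My'$, Bob names a row where these differ, and they search in $y,y'$. Otherwise they search using the form $x\mapsto x^{\mathsf T}My$.

The cost is $r+O(\log^2m)$ bits. Hence $\mathsf{size}^{\mathsf u}_F(f_M)\le2^{r+O(\log^2m)}$. ∎

## 5 Composition with an arbitrary outer function

We show that fixing random inner inputs shrinks any formula for $f\diamond g$ by almost the full complexity of $g$. Throughout this section $q\ge(32nk\log q)^{10}$, and
$$r=k\log q,\qquad K=(q/16)^k,\qquad N=2n,\qquad \eta=\frac{4k}{\sqrt q},\qquad\Delta=8Nrq^{1/10}.$$
The assumption on $q$ gives
$$N\eta\Delta^2=256\,kN^3r^2q^{-3/10}\le1/16. \tag{1}$$

### 5.1 The inner function

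Choose distinct $\alpha_1,\dots,\alpha_{2k}\in\mathbb F_q$ and identify $\mathbb F_q^k$ linearly with $\mathbb F_2^r$. Let block $B_i$ consist of the $q$ columns
$$c\cdot(1,\alpha_i,\dots,\alpha_i^{k-1}),\qquad c\in\mathbb F_q.$$
Fix any $\sigma\ne0$, and let $g=g_{k,q}$ be the span function of this $r\times m$ matrix, where $m=2kq$. By duality,
$$g(z)=\bigwedge_{\lambda\cdot\sigma=1}\ \bigvee_{j\in Y(\lambda)}z_j.$$
Monotone formulas are hazard-free, so
$$\mathsf{size}^{\mathsf u}_F(g)\le kq\cdot q^k=K\cdot2^{O(k+\log q)}. \tag{2}$$

Let $a$ be uniform subject to $h_{[2k]}=\sigma$. Any $k$ of the Vandermonde vectors form a basis. So for $|S|\le k$ the tuple $(a_i)_{i\in S}$ is uniform and is determined by $h_S$. Lemma 4.1 gives $\|E_S\|\le\sqrt2\,q^{-|S|/2}$, and then
$$\|\psi-1\|\le\sqrt2\big((1+q^{-1/2})^{2k}-1\big)\le\eta,\qquad\|\psi D_j\|\le K^{-1/2}. \tag{3}$$

Now take $N$ independent *rows*. Row $i$ carries a fresh pair $(a,\lambda)$. Its sets $(X_i,Y_i)$ are either $(X(a),Y(\lambda))$ or $(Y(\lambda),X(a))$, and Section 5.4 specifies which. In either case the row has a kernel $\psi_i$ satisfying (3). We identify $X_i$ and $Y_i$ with the samples that define them, and write $X_J=(X_i)_{i\in J}$.

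### 5.2 Flat rectangles

Let $U\subseteq[N]$. A set $\mathcal A$ of values of $X_U$ is *flat* if
$$\Pr[\mathcal A\mid X_J]\le2\Delta^{|J|}\Pr[\mathcal A]$$
for every $J\subseteq U$ and every value of $X_J$. The same definition applies to $Y_U$. A rectangle is *solved* if there are $i\in U$ and $j\in[m]$ with $j\in X_i\cap Y_i$ throughout it.

**Lemma 5.1 (Flat rectangles are hard).** If $\mathcal A,\mathcal B$ are flat and $\mathcal A\times\mathcal B$ is partitioned into at most $s$ solved rectangles, then $\Pr[\mathcal A\times\mathcal B]\le5s/K$.

*Proof.* Write $\pi=\Pr[\mathcal A\times\mathcal B]$ and
$$\Psi=\prod_{i\in U}\psi_i=\sum_{J\subseteq U}\prod_{i\in J}(\psi_i-1).$$
The contribution of $J$ to $\mathbb E[\Psi1_{\mathcal A\times\mathcal B}]$ is
$$\mathbb E\Big[\Pr[\mathcal A\mid X_J]\ \prod_{i\in J}(\psi_i-1)\ \Pr[\mathcal B\mid Y_J]\Big].$$
For $J=\emptyset$ this is $\pi$. For other $J$, flatness and (3) bound its absolute value by $4(\eta\Delta^2)^{|J|}\pi$. By (1),
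$$\mathbb E[\Psi1_{\mathcal A\times\mathcal B}]\ge\pi\big(1-4(e^{1/16}-1)\big)\ge\pi/2.$$
A solved rectangle $R$ has $\|\Psi1_R\|\le K^{-1/2}(1+\eta)^N\le1.1K^{-1/2}$. Lemma 2.4 gives $\pi/2\le1.1\sqrt{s\pi/K}$. ∎

**Lemma 5.2 (Extracting a core).** For every set $\mathcal A$ of values of $X_U$, there are a *core* $\mathcal A^*\subseteq\mathcal A$ and, for each nonempty $J\subseteq U$, a set of *exceptional* values of $X_J$, such that:

1. $\mathcal A^*$ is flat or has probability at most $1/K$.
2. $X_J$ is exceptional with probability at most $r\Delta^{-|J|}$.
3. Every element of $\mathcal A\setminus\mathcal A^*$ is exceptional on some $J$.

The same holds for $Y_U$.

*Proof.* Start with $\mathcal A_0=\mathcal A$. If $\Pr[\mathcal A_t]\le1/K$, stop with core $\mathcal A_t$. Otherwise declare exceptional all values of $X_J$ with
$$\Pr[\mathcal A_t\mid X_J]>\Delta^{|J|}\Pr[\mathcal A_t].$$
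For each $J$ these values have probability at most $\Delta^{-|J|}$, by Markov's inequality. Remove every element that has such a value, obtaining $\mathcal A_{t+1}$.

If $\Pr[\mathcal A_{t+1}]\ge\Pr[\mathcal A_t]/2$, then $\mathcal A_{t+1}$ is flat and we stop with it as the core. Otherwise we continue. Each continuation halves the probability and $\log K\le r$, so values are declared exceptional in at most $r$ rounds. ∎

### 5.3 Switching and shrinkage

Let $G$ be a monotone formula in variables $w_{ij}$, with $i\in[N]$ and $j\in[m]$. Given $X=X_{[N]}$ and $Y=Y_{[N]}$, define two monotone functions of $z\in\{0,1\}^N$:
$$G_X(z)=G\big((z_i\wedge[j\in X_i])_{ij}\big),\qquad G^Y(z)=G\big((z_i\vee[j\notin Y_i])_{ij}\big).$$
A monotone formula $H$ *interpolates* $G$ if $G_X\le H\le G^Y$. A variable $w_{ij}$ is interpolated by $z_i$, and a constant by itself. If $H_1,H_2,\dots$ interpolate $G_1,G_2,\dots$ and $T$ is monotone, then $T(H_1,H_2,\dots)$ interpolates $T(G_1,G_2,\dots)$.

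**Lemma 5.3 (Switching lemma).** Let $G$ have size at most $s$, where $s\ge1$. With probability at least $1-7s/K$ over $(X,Y)$, it has an interpolant of size at most $2^{10k}$.

*Proof.* A *state* is a set $I\subseteq[N]$ together with $\rho\in\{0,1\}^I$. Put $U=[N]\setminus I$. Given $X_I$ and $Y_I$, define
$$\mathcal A=\{X_U:G_X(\rho,1\cdots1)=1\},\qquad\mathcal B=\{Y_U:G^Y(\rho,0\cdots0)=0\}.$$
Take cores and exceptional values for both sets by Lemma 5.2. These depend only on the state and on $X_I,Y_I$.

Apply Fact 2.2 to the corresponding inputs of $G$. A variable $w_{ij}$ that is $1$ in the first input and $0$ in the second must have $i\in U$ and $j\in X_i\cap Y_i$. So $\mathcal A^*\times\mathcal B^*$ splits into at most $s$ solved rectangles. By Lemmas 5.1 and 5.2,
$$\Pr[\mathcal A^*\times\mathcal B^*]\le5s/K. \tag{4}$$

For the actual $(X,Y)$, build a decision tree on $z$, starting from the empty state. At each state apply the first rule that fits.

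- If $X_U\notin\mathcal A$, output $0$. Here $G_X=0$ on the current subcube.
- If $Y_U\notin\mathcal B$, output $1$. Here $G^Y=1$ on the current subcube.
- If $X_U\in\mathcal A^*$ and $Y_U\in\mathcal B^*$, declare failure.
- Otherwise $X_J$ or $Y_J$ is exceptional for some nonempty $J\subseteq U$. Query all of $z_J$ and continue from each resulting state.

We bound the probability of failure by a union bound. A *history* is a sequence $(J_1,\rho_1,\dots,J_t,\rho_t)$ of disjoint nonempty sets with assignments $\rho_u\in\{0,1\}^{J_u}$. Its length is $d=\sum_u|J_u|$. It is *realized* if, for each $u$, one of $X_{J_u},Y_{J_u}$ is exceptional for the state formed by the first $u-1$ steps. Every state of the tree arises from a realized history.

The rows are independent, so a fixed history of length $d$ is realized with probability at most $(2r/\Delta)^d$. There are at most $(4N)^d$ histories of length $d$. The expected number of realized ones is therefore at most $(8Nr/\Delta)^d=q^{-d/10}$.

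Whether a history is realized depends only on the rows it contains. Hence (4) applies conditionally on its realization. The probability that the tree fails or has depth above $10k$ is at most
$$\frac{5s}K\sum_{d\ge0}q^{-d/10}+\sum_{d>10k}q^{-d/10}\le\frac{7s}K,$$
using $q^{1/10}\ge32$ and $q^k\ge K$.

Otherwise, convert the tree to a formula from the leaves upward. Replace a query to $z_i$ with subformulas $H_0,H_1$ by $H_0\vee(z_i\wedge H_1)$. Since $G_X$ and $G^Y$ are monotone, induction shows that each formula lies between them on its subcube. The result has at most $2^{10k}$ non-constant leaves. ∎

**Lemma 5.4 (Decomposition).** Let $1\le s\le L$. A monotone formula of size at most $L$ is equivalent to a monotone read-once formula applied to at most $10L/s$ monotone *pieces*, each of size at most $s$.

*Proof.* Eliminate constants, and call a node *large* if it has more than $s$ leaves below it. If no node is large, take a single piece. Otherwise there are $p\le L/s$ minimal large nodes, and we take their $2p$ children as pieces.

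The large nodes with exactly one large child form at most $2p$ paths. Cut each path greedily into segments whose small children have total size at most $s$. Two consecutive segments together exceed $s$, so there are at most $2L/s+2p\le4L/s$ segments.

A segment computes a monotone function $C(w,v)$, where $v$ is the value entering from below. Replace it by $C(w,0)\vee(C(w,1)\wedge v)$, which uses two pieces. ∎

**Proposition 5.5 (Shrinkage).** Let $G$ have size $L\ge K/5$. For some $(X,Y)$ it has an interpolant of size at most $2^{O(k+\log q)}L/K$.

*Proof.* Let $\tau=\lceil\sqrt{\log K}\,\rceil=O(k+\log q)$, and let $s_t=2^{\tau(\tau-t)}$ for $0\le t\le\tau$. Then $K\le s_0\le4^\tau K$ and $s_\tau=1$. Put $L'=\max(L,s_0)\le5\cdot4^\tau L$.

Use Lemma 5.4 to decompose $G$ into at most $10L'/s_0$ pieces of size at most $s_0$. These form level $0$. Decompose each piece of level $t<\tau$ into at most $10\cdot2^\tau$ pieces of size at most $s_{t+1}$. Level $t$ then has at most $10^{t+1}L'/s_t$ pieces.

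Call a piece *bad* if it has no interpolant of size at most $2^{10k}$. Pieces of level $\tau$ are never bad. By Lemma 5.3, the expected number of bad pieces is at most
$$\sum_{t<\tau}\frac{10^{t+1}L'}{s_t}\cdot\frac{7s_t}K\le\frac{10^{\tau+1}L'}K.$$
Fix $(X,Y)$ attaining this bound.

Working from the top, replace each bad piece by its decomposition and each other piece by its small interpolant. The result interpolates $G$. The number of small interpolants used is at most
$$\frac{10L'}{s_0}+10\cdot2^\tau\cdot\frac{10^{\tau+1}L'}K=2^{O(\tau)}\frac LK.\qquad∎$$

### 5.4 Proof of the composition theorem

*Proof of Theorem 1.7.* Let $G$ be the monotone form of a hazard-free formula of size $L$ for $f\diamond g$. Group its literals into $N=2n$ rows. Row $(i,c)$ contains the $m$ literals asserting that an input of the $i$th copy of $g$ equals $c$.

In row $(i,1)$ use the pair of sets $(X(a),Y(\lambda))$, and in row $(i,0)$ use $(Y(\lambda),X(a))$. In both cases, setting the inputs in $X_{(i,c)}$ to $c$ forces $g=c$. Setting the inputs in $Y_{(i,c)}$ to $1-c$ forces $g=1-c$.

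Let $p$ be an implicant of $f$. Define a ternary input $P$ of $f\diamond g$ as follows. If $p_i$ is stable, give the value $p_i$ to the inputs of copy $i$ that lie in $X_{(i,p_i)}$. Leave all other inputs unstable. Then $P$ is an implicant, and the entry of $P^-$ at position $j$ of row $(i,c)$ is
$$p^-_{(i,c)}\wedge[j\in X_{(i,c)}].$$
Lemma 2.1 gives $G_X(p^-)=1$.

For an implicate $p$, use the sets $Y_{(i,1-p_i)}$ instead. Then $P$ is an implicate, and the entries of $P^+$ are
$$p^+_{(i,c)}\vee[j\notin Y_{(i,c)}].$$
So $G^Y(p^+)=0$. By Lemma 2.1, for every $(X,Y)$, every interpolant of $G$ is the monotone form of a hazard-free formula for $f$.

Since $f$ is non-constant, $G_X(1\cdots1)=1$ and $G^Y(0\cdots0)=0$ for all $X,Y$. The full spaces are flat, so Fact 2.2 and Lemma 5.1 give $L\ge K/5$. Proposition 5.5 now yields
$$\mathsf{size}^{\mathsf u}_F(f\diamond g)\ge\mathsf{size}^{\mathsf u}_F(f)\cdot K\cdot2^{-O(k+\log q)}.$$
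Together with (2), this is the composition bound. Taking $f$ to be a single variable gives the lower bound on $\mathsf{size}^{\mathsf u}_F(g)$ that matches (2). ∎

## 6 Open problems

London Arazi and Shpilka ask whether the worst case is essentially as easy as the typical case. We do not settle this, as all our lower bounds are below $2^n$.

**Question 6.1 ([LS25]).** Does every $n$-variable function have a hazard-free formula of size $2^{(1+o(1))n}$?

Conjecture 1.3 also remains open for general inner functions. The proof of Theorem 1.7 uses the monotonicity of $g$: two implicants of $g$ never conflict, so all rows can be sampled independently. For a non-monotone inner function, conflicts can also occur in copies on which the outer inputs agree. This is the difficulty behind the semi-monotone conjecture of [dRMN+20], which our theorem does not address. Bilinear forms are a natural test case, since Theorem 1.6 gives their complexity.

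**Question 6.2.** Does Conjecture 1.3 hold for every outer function when the inner function is a typical bilinear form?
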